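\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\baselinestretch}{1.2}

\newcommand{\1}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\zC}{\mathcal C}
\newcommand{\zJ}{\mathcal J}
\newcommand{\cL}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{CO}[theorem]{Corollary}
\newtheorem{PR}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}
\newenvironment{cproof}
{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\Diamond$}}
{\end{proof}}

\title{Packing Dijoins and Common Bases:\\ Reductions to Covering Number Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that for two arbitrary matroids, the problem of packing $k$ common bases reduces to the case $k=2$ once $k$ is large in terms of the rank. We also show that $M(K_4)$ is the only obstruction to the common bases generating all integer points of their affine hull. Two relaxations of the $\tau=2$ Conjecture follow for dijoins. First, if all weights of covering number two pack, then so do all weights of large covering number. Second, the set covering system is near-TDI if and only if the clutter has no minor of type $Q_6$.
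\end{abstract}

\section{Introduction}\label{sec-intro}
Let $\zC$ be a clutter with ground set $A$, and let $T(\zC)$ be the matrix whose rows are the characteristic vectors $\chi_S$ of its members $S$. Weights $w\in\Z^A_+$ give rise to the dual linear programs
\begin{align*}
& \min\{w^\top x: T(\zC)x\geq\1,\ x\geq\0\}, \tag{$P:\zC,w$}\\
& \max\{\1^\top y: T(\zC)^\top y\leq w,\ y\geq\0\}. \tag{$D:\zC,w$}
\end{align*}
A feasible solution $y$ of the second program is a {\em $w$-packing} of {\em value} $\1^\top y$. The {\em covering number} $\tau(w)$ is the least weight of a set that meets every member. We say that $w$ {\em packs} if some integral $w$-packing has value $\tau(w)$. The clutter is {\em ideal} if the optimal value of the two programs is $\tau(w)$ for all $w$.

Guenin and Tun\c{c}el \cite{GT25} study a hierarchy of dual integrality properties. For the set covering system of an ideal clutter, it reads as follows. The system is totally dual integral (TDI) if every $w$ packs. For a prime $p$, let $\cL_p$ be the set of {\em $p$-adic} rationals, those whose denominator is a power of $p$. The system is {\em TD in $\cL_p$} if every $w\in\Z^A_+$ has a $p$-adic optimal packing, and it is {\em near-TDI} if it is TD in $\cL_p$ for all primes $p$.

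Two conjectures address the position of ideal clutters in this hierarchy. Seymour's Dyadic Conjecture \cite[\S79.3e]{Sch03} asserts that the system is always TD in $\cL_2$; see \cite{ACGT,GT25,AGT26} for partial results. The second conjecture concerns the other end. For disjoint $I,Z\subseteq A$, the {\em minor} $\zC/I\setminus Z$ has ground set $A\setminus(I\cup Z)$, and its members are the minimal sets of $\{S\setminus I:S\in\zC,\ S\cap Z=\emptyset\}$. A clutter is {\em minimally non-packing} if the weights $\1$ pack in every proper minor but not in the clutter itself.

\medskip\noindent{\bf The $\tau=2$ Conjecture} (Cornu\'ejols, Guenin and Margot \cite{CGM00}).\\
{\em Every ideal minimally non-packing clutter satisfies $\tau(\1)=2$.}

\medskip\noindent
As shown in \cite{CGM00}, this implies the conjecture of Conforti and Cornu\'ejols that the system is TDI whenever $\zC$ has the {\em packing property}, i.e., whenever $\1$ packs in all minors. It therefore predicts that for an ideal clutter,
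\begin{equation}\label{prediction}
\text{if every $w$ with $\tau(w)=2$ packs, then every $w$ packs.}
\end{equation}
We settle neither conjecture. We prove two relaxations of \eqref{prediction} for all clutters of dijoins, and we derive both from general theorems on matroid intersection.

\subsection{Weights with large covering number}
Let $D=(V,A)$ be a digraph that is weakly, but not strongly, connected. If no arc leaves a set $W$ with $\emptyset\neq W\subsetneq V$, then the set $\delta^-(W)$ of arcs entering $W$ is a {\em dicut}. A {\em dijoin} is an arc set that meets all dicuts. The clutter $\zJ(D)$ of minimal dijoins is ideal, by the Lucchesi--Younger theorem \cite{LY78} and blocking duality, and $\tau(w)$ is the least weight of a dicut. Edmonds and Giles \cite{EG77} conjectured that every $w$ packs. Schrijver \cite{Sch80} found a counterexample, and Cornu\'ejols and Guenin \cite{CG02} found others. All of these have $\tau(w)=2$.

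Our first result holds for every digraph.
\begin{theorem}\label{intro-large}
Consider the clutter $\zJ(D)$ and $w\in\Z^A_+$ with $\tau(w)\geq 8|A|^3$. There exist $w_1,\ldots,w_\ell\in\Z^A_+$, each of covering number one or two, such that
\[
w_1+\cdots+w_\ell\leq w\quad\text{and}\quad\tau(w_1)+\cdots+\tau(w_\ell)=\tau(w).
\]
\end{theorem}
\noindent
Weights of covering number one always pack. Adding up optimal packings for the $w_i$ thus gives the following.
\begin{CO}\label{intro-q}
Let $q$ be a positive integer. If in $\zJ(D)$ every $w$ with $\tau(w)=2$ has a $\frac1q$-integral optimal packing, then so does every $w$ with $\tau(w)\geq8|A|^3$.
\end{CO}
\noindent
For $q=1$ this is \eqref{prediction} for all large covering numbers. The case $q=4$ bears on Seymour's question of whether ideal clutters have $\frac14$-integral optimal packings \cite[\S79.3e]{Sch03}. The range $3\leq\tau(w)<8|A|^3$, where Woodall's conjecture on $w=\1$ lies, remains open.

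For general clutters, a large covering number is of no help. One can raise $\tau(w)$ at will, without changing whether $w$ packs, by adding a new heavy element that forms a member on its own. Hence the case $q=1$ of Corollary~\ref{intro-q} for all ideal clutters, with any threshold depending on the clutter, would be equivalent to \eqref{prediction}.

\subsection{An excluded minor characterization of near-TDI systems of dijoins}
Guenin and Hwang \cite{GH25} proved the Dyadic Conjecture for dijoins. Abdi, Cornu\'ejols, Liu and Silina \cite{ACLS} proved that the weights $w=\1$ have a $p$-adic optimal packing for every prime $p$, and observed that this can fail for other weights; see also \cite{LS26}. We determine when it fails.

A vector $z\in\{0,1\}^3$ is {\em even} if $z_1+z_2+z_3$ is even. A clutter $\zC$ is {\em of type $Q_6$} if its ground set has a partition into six nonempty sets $A_i^0,A_i^1$ $(i=1,2,3)$ such that
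\begin{enumerate}[\;i.]
\item the four sets $A_1^{z_1}\cup A_2^{z_2}\cup A_3^{z_3}$ with $z$ even are members, and
\item assigning $\frac12$ to each of these four gives the only optimal solution of $(D\!:\!\zC,\1)$.
\end{enumerate}
The smallest example is $Q_6$, the clutter of triangles of $K_4$.
\begin{theorem}\label{intro-near}
The following are equivalent for the set covering system of $\zJ(D)$:
\begin{enumerate}[\;a.]
\item it is near-TDI,
\item it is TD in $\cL_p$ for some odd prime $p$,
\item $\zJ(D)$ has no minor of type $Q_6$.
\end{enumerate}
\end{theorem}
\noindent
This is a counterpart of Seymour's theorem that a binary clutter has a TDI system exactly when it has no $Q_6$ minor \cite{Sey77}. We will see that a minor of type $Q_6$ yields weights with $\tau(w)=2$ that do not pack. So for dijoins, the hypothesis of \eqref{prediction} implies that the system is near-TDI. The packing property does too.

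\subsection{Packing common bases}
Let $M_1,M_2$ be matroids of the same rank on a ground set $E$. Call $X\subseteq E$ a {\em $k$-fold set} if it has a partition into $k$ bases of $M_1$, and also a partition into $k$ bases of $M_2$. The $1$-fold sets are the common bases. Woodall's conjecture and Rota's basis conjecture both claim that certain $k$-fold sets can be partitioned into common bases. Such a partition exists when the matroids are strongly base orderable \cite{DM76}. In general it need not, and the decision problem is intractable already for $k=2$ \cite{BS21}. For arbitrary matroids one has approximate results, which cover $X$ by more than $k$ common independent sets \cite{AB06,AMPSZ}. We obtain an exact partition.
\begin{theorem}\label{intro-rank}
For every $r\geq1$ there is an integer $k_0$ with the following property. If $M_1,M_2$ have rank $r$ and $k\geq k_0$, then every $k$-fold set can be partitioned into common bases and at most $k_0$ sets that are $2$-fold.
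\end{theorem}
\noindent
In particular, if every $2$-fold set splits into two common bases, then every $k$-fold set with $k\geq k_0$ splits into $k$ common bases.

Theorem~\ref{intro-near} also has a matroid version, which needs no assumption on $k$.
\begin{theorem}\label{intro-lattice}
Suppose that neither $M_1$ nor $M_2$ has an $M(K_4)$ minor. Then every integer point in the affine hull of the characteristic vectors of the common bases is an affine combination of them with integer coefficients. Moreover, if $X$ is a $k$-fold set and $p$ is a prime, then $\chi_X$ is a nonnegative $p$-adic combination of these vectors.
\end{theorem}
\noindent
Here $M(K_4)$ plays the role of the Petersen graph in Lov\'asz's description of the matching lattice \cite{Lov87}. Corollary~\ref{generation} treats arbitrary matroids.

\subsection{Organization of the paper}
Our two key results, Theorems~\ref{key-atoms} and~\ref{key-faces}, are stated in \S\ref{sec-key}. Assuming them, we prove the results on common bases in \S\ref{sec-bases} and the results on dijoins in \S\ref{sec-dijoins}. The key results are then proved, independently of each other, in \S\ref{sec-proof-atoms} and \S\ref{sec-proof-faces}.

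\section{The key results}\label{sec-key}
We write $[n]$ for $\{1,\ldots,n\}$ and $x(U)$ for $\sum_{e\in U}x_e$. For a matroid $M$ on $E$ with rank function $r_M$, the convex hull of the characteristic vectors of its bases is
\[
B(M)=\{x\geq\0:\ x(U)\leq r_M(U)\text{ for all }U\subseteq E,\ x(E)=r_M(E)\},
\]
and the inequalities for flats $U$ suffice. Throughout, $M_1,M_2$ are matroids on $E\neq\emptyset$ that have a common base, and
\[
P:=B(M_1)\cap B(M_2).
\]
We use the following standard facts; see \cite[Chapters 39--42]{Sch03}.
\begin{enumerate}[\;m1.]
\item (Edmonds) The vertices of $P$ are the characteristic vectors of the common bases. Every integer point of $kB(M)$ is a sum of $k$ characteristic vectors of bases. In particular, $X$ is $k$-fold if and only if $\chi_X\in kP$.
\item (Brualdi) For bases $S,B$ of $M$ there is a bijection $\beta:S\setminus B\to B\setminus S$ such that $S-s+\beta(s)$ is a base for all $s\in S\setminus B$.
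\item (Krogdahl) If $S$ is a base, $B\subseteq E$, and there is exactly one bijection as in (m2), then $B$ is a base.
\item Every nonempty face of $B(M)$ equals $B(M')$ for a direct sum $M'$ of minors of $M$. The affine hull of $B(M)$ is given by the equations $x(C)=r_M(C)$ for the components $C$ of $M$.
\end{enumerate}

\subsection{Atoms}
Fix a common base $S$. Its {\em exchange digraph} has node set $E$. For $s\in S$ and $e\notin S$, it has the arc $s\to e$ when $S-s+e$ is a base of $M_1$, and the arc $e\to s$ when $S-s+e$ is a base of $M_2$. A {\em cycle cover} of $X\subseteq E$ is a family of directed cycles whose node sets partition $X$. A nonempty set $X$ is an {\em atom} if it has a cycle cover, and each of its cycle covers consists of a single cycle. Put
\[
g(X):=\chi_{X\setminus S}-\chi_{X\cap S},
\]
so that $\chi_S+g(X)$ is the characteristic vector of $S\triangle X$.
\begin{example}\label{ex-k4}
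Take $K_4$ on the nodes $0,1,2,3$. For $i\in[3]$ let $f_i$ be the edge $0i$ and let $e_i$ be the edge disjoint from $f_i$. Let $M_1=M(K_4)$, and let the bases of $M_2$ be the transversals of the pairs $\{e_i,f_i\}$. The common bases are the four stars. For $S=\{f_1,f_2,f_3\}$ the arcs are $e_i\to f_i$, and $f_i\to e_j$ for $j\neq i$. The set $E$ is an atom, yet $S\triangle E$ is a triangle and so not a base. However, $2\chi_S+g(E)=\1$ lies in $2P$.
\end{example}
\noindent
Thus a full step along an atom may leave $P$. Our first key result says that half a step never does.
\begin{theorem}\label{key-atoms}
Let $S$ be a common base.
\begin{enumerate}[\;a.]
\item If $t\in\Z_+$ and $w$ is an integer point of $tP$, then $w=t\chi_S+g(X_1)+\cdots+g(X_N)$ for some atoms $X_1,\ldots,X_N$, where $2N\leq t|E|$.
\item If $X$ is an atom, then $2\chi_S+g(X)\in2P$.
\end{enumerate}
\end{theorem}
\noindent
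In the terminology of \cite{BG09}, it follows that the polytope $2P$ is very ample.

\subsection{Parity tetrahedra}
Let $F$ be a nonempty polytope with $0,1$ vertices. Denote by $L(F)$ the lattice of integer vectors parallel to $F$, and by $\Lambda(F)$ the sublattice generated by the differences of vertices of $F$. This sublattice has finite index. We call $F$ a {\em parity tetrahedron} if its vertices are
\[
v+z_1c_1+z_2c_2+z_3c_3\qquad(z\in\{0,1\}^3\text{ even}),
\]
where $c_1,c_2,c_3$ are nonzero $0,\pm1$ vectors with pairwise disjoint supports. In that case the $c_i$ form a basis of $L(F)$, and $\Lambda(F)$ has index two. The polytope $P$ of Example~\ref{ex-k4} is a parity tetrahedron.
\begin{theorem}\label{key-faces}
Let $F$ be a nonempty face of $P$ and let $p$ be a prime. Suppose that a nonzero homomorphism $\varphi:L(F)\to\Z/p\Z$ vanishes on $\Lambda(F)$, and on $L(F')$ for every facet $F'$ of $F$. Then $p=2$, the face $F$ is a parity tetrahedron, and $M_1$ or $M_2$ has an $M(K_4)$ minor.
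\end{theorem}

\section{Applications to common bases}\label{sec-bases}
\subsection{From atoms to decompositions}
We round down a fractional decomposition, and use a base of high multiplicity to absorb the remainder.
\begin{PR}\label{dilates}
If $k\geq|E|^3$, then every integer point of $kP$ is the sum of $k_1$ integer points of $P$ and $k_2$ integer points of $2P$, for some $k_1,k_2\in\Z_+$ with $k_1+2k_2=k$.
\end{PR}
\begin{proof}
Let $m:=|E|$ and let $w\in kP$ be integral. As $\dim(P)\leq m-1$, Carath\'eodory's theorem gives $w=\sum_By_B\chi_B$ with $y\geq\0$ and $\sum_By_B=k$, where $B$ ranges over at most $m$ common bases. One of them, say $S$, has $\lfloor y_S\rfloor\geq m^2$. Let
\[
w':=w-\sum_B\lfloor y_B\rfloor\chi_B\quad\text{and}\quad t:=k-\sum_B\lfloor y_B\rfloor.
\]
Then $w'$ is an integer point of $tP$, and $t<m$. Theorem~\ref{key-atoms}(a) provides atoms $X_1,\ldots,X_N$ with $2N\leq m^2$ and
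\[
w'+2N\chi_S=t\chi_S+\sum_{j\in[N]}\bigl(2\chi_S+g(X_j)\bigr).
\]
By Theorem~\ref{key-atoms}(b), the right-hand side is a sum of $t$ integer points of $P$ and $N$ integer points of $2P$. Since $\lfloor y_S\rfloor\geq2N$, the vector $w-w'-2N\chi_S$ is a sum of $k-t-2N$ vertices of $P$.
\end{proof}

\subsection{Matroids of fixed rank}
A $k$-fold set has no repeated elements, so Proposition~\ref{dilates} does not apply to it directly. We will find many disjoint common bases that can be treated as copies of a single one. The idea of using Ramsey's theorem for such a purpose appears in Laso\'n's work on toric ideals of matroids of fixed rank \cite{Las21}. We first need a supply of disjoint common bases.
\begin{PR}\label{peel}
Let $M_1,M_2$ have rank $r\geq1$ and let $k>r2^{r+2}$. Every $k$-fold set $X$ contains a common base $B$ such that $X\setminus B$ is $(k-1)$-fold.
\end{PR}
\begin{proof}
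We may assume $X=E$. By (m1) there is a random common base $B$ that contains each element with probability $\frac1k$. For a flat $U$ of $M_i$ define the nonnegative integers
\[
s(U):=k\,r_{M_i}(U)-|U|\quad\text{and}\quad s_B(U):=r_{M_i}(U)-|B\cap U|.
\]
By (m1), the set $E\setminus B$ is $(k-1)$-fold provided that $s_B(U)\leq s(U)$ for all flats of both matroids. This is automatic unless $s(U)<r$, in which case we call $U$ {\em critical}.

The expectation of $s_B(U)$ is $s(U)/k$. So a critical flat has $s_B(U)>0$ with probability at most $r/k\leq\frac12$. A flat with $s_B(U)=0$ is spanned by a subset of $B$, and thus each $B$ has at most $2^r$ such flats in $M_i$. Taking expectations, $M_i$ has at most $2^{r+1}$ critical flats. The probability that $s_B(U)>0$ for some critical flat of either matroid is therefore at most $2^{r+2}r/k<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-rank}]
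\setcounter{claim}{0}
Put $t:=r2^{r+2}$ and $N:=((t+1)r)^3$. Applying Proposition~\ref{peel} repeatedly, we partition the given $k$-fold set into a $t$-fold set $W$ and common bases $S_1,\ldots,S_{k-t}$. Write $S_j=\{s_{j,1},\ldots,s_{j,r}\}$.

The {\em type} of a sequence $j_1<\cdots<j_\ell$ records which subsets of $W\cup S_{j_1}\cup\cdots\cup S_{j_\ell}$ are independent in $M_1$ and which in $M_2$, after $s_{j_h,a}$ is renamed $(h,a)$. For $\ell\leq r+1$ the number of types is bounded in terms of $r$. If $k$ is large in terms of $r$, Ramsey's theorem gives $N$ indices such that, for each $\ell\leq r+1$, all increasing sequences of $\ell$ of them have the same type. Renumber these indices as $1,\ldots,N$, keeping their order. It suffices to partition
\[
E':=W\cup S_1\cup\cdots\cup S_N
\]
into $1$-fold and $2$-fold sets, as there will be at most $t+N$ parts.

For $a\in[r]$ let $E_a:=\{s_{j,a}:j\in[N]\}$. Let $E^*$ be the disjoint union of $W$ and $[r]$, and let $\pi:E'\to E^*$ fix $W$ and send $E_a$ to $a$. By a theorem of Nash-Williams \cite[Chapter 42]{Sch03}, the images under $\pi$ of the subsets of $E'$ that are independent in $M_i$ are the independent sets of a matroid $M_i^*$. It has rank $r$, it agrees with $M_i$ on $W$, and $[r]$ is one of its bases. Call $X\subseteq E'$ {\em scattered} if $|X\cap S_j|\leq1$ for all $j\in[N]$. In the next two claims $i\in\{1,2\}$ is fixed, and rank and span refer to $M_i$.

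\begin{claim}\label{cl-span}
Any $r$ elements of $E_a$ span $E_a$.
\end{claim}
\begin{cproof}
For $0\leq\ell\leq r+1$, all $\ell$-element subsets of $E_a$ have the same rank $\rho_\ell$. As $0=\rho_0\leq\cdots\leq\rho_{r+1}\leq r$, we have $\rho_\ell=\rho_{\ell+1}$ for some $\ell\leq r$. Then any $\ell$ elements of $E_a$ span all the others.
\end{cproof}

\begin{claim}\label{cl-lift}
If $X$ is scattered and $\pi$ maps $X$ bijectively onto a base of $M_i^*$, then $X$ is a base of $M_i$.
\end{claim}
\begin{cproof}
Otherwise $X$ contains a circuit $Y\cup\{s_{j_a,a}:a\in J\}$, where $Y\subseteq W$, $J\subseteq[r]$, and the indices $j_a$ are distinct. As $N\geq r^2$, there are disjoint intervals $I_a\subseteq[N]$ $(a\in J)$ of $r$ indices each, which appear in the same order as the $j_a$. Since types agree, $Y\cup\{s_{j'_a,a}:a\in J\}$ is a circuit for every choice of $j'_a\in I_a$.

Fix one such circuit $C$. Varying a single index $j'_a$ shows that $C$ spans $s_{j,a}$ for all $j\in I_a$. By Claim~\ref{cl-span}, $C$ spans $E_a$ for all $a\in J$. Hence $\pi^{-1}(Y\cup J)$ has rank $|C|-1<|Y\cup J|$. This is impossible, because $Y\cup J$ is independent in $M_i^*$.
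\end{cproof}

Let $P^*:=B(M_1^*)\cap B(M_2^*)$. The vector $\chi_W+N\chi_{[r]}$ lies in $(t+N)P^*$, and $N=|E^*|^3$. By Proposition~\ref{dilates} it equals $h_1+\cdots+h_\ell$, where each $h_u$ is an integer point of $P^*$ or of $2P^*$. Form a bipartite multigraph with $h_u(a)$ edges between $u\in[\ell]$ and $a\in[r]$. Every $a$ has degree $N$, and every $u$ has degree at most $2r\leq N$. By K\H{o}nig's theorem there is a proper edge-colouring with colour set $[N]$. Define
\[
X_u:=\{e\in W:h_u(e)=1\}\cup\{s_{j,a}:\text{some edge between $u$ and $a$ has colour $j$}\}.
\]
Each $a$ sees every colour once, so the sets $X_u$ partition $E'$. Each $u$ sees every colour at most once, so $X_u$ is scattered. By (m1), $h_u$ is a sum of one or two characteristic vectors of bases of $M_i^*$. Split $X_u$ into parts that $\pi$ maps bijectively onto these bases. By Claim~\ref{cl-lift} the parts are bases of $M_i$. As this applies to $i=1$ and to $i=2$, the set $X_u$ is $1$-fold or $2$-fold.
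\end{proof}

\subsection{Lattices and $p$-adic decompositions}
\begin{CO}\label{generation}
For every nonempty face $F$ of $P$, the lattice $L(F)$ is generated by $\Lambda(F)$ and the lattices $L(G)$, where $G$ ranges over the faces of $F$ that are parity tetrahedra. If neither $M_1$ nor $M_2$ has an $M(K_4)$ minor, then $L(F)=\Lambda(F)$.
\end{CO}
\begin{proof}
Let $\Lambda$ be any proper sublattice of $L(F)$ that contains $\Lambda(F)$. It has finite index, so for some prime $p$ there is a nonzero homomorphism $\varphi:L(F)\to\Z/p\Z$ that vanishes on $\Lambda$. Choose a minimal face $G$ of $F$ such that $\varphi$ is nonzero on $L(G)$. By Theorem~\ref{key-faces}, $G$ is a parity tetrahedron and there is an $M(K_4)$ minor. As $L(G)\not\subseteq\Lambda$, both statements follow.
\end{proof}
\noindent
We pass from lattices to nonnegative combinations by the density argument of \cite{ACGT,GT25}.
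\begin{PR}\label{density}
Suppose that $L(F)=\Lambda(F)$ for all nonempty faces $F$ of $P$. Let $k\geq1$, let $w$ be an integer point of $kP$, and let $p$ be a prime. Then there are $p$-adic $y_B\geq0$, indexed by the common bases, with $\sum_By_B\chi_B=w$ and $\sum_By_B=k$.
\end{PR}
\begin{proof}
Let $F$ be the face that has $w/k$ in its relative interior. Consider the stated equations, with one variable for each vertex of $F$. They have a strictly positive real solution $y^+$. If $v$ is a vertex of $F$, then $w-kv\in L(F)=\Lambda(F)$, so they also have an integral solution $y^0$. Write $y^+-y^0$ as a real combination of integral solutions of the homogeneous equations. Replacing the coefficients by sufficiently close $p$-adic numbers, and adding $y^0$, gives a positive $p$-adic solution.
\end{proof}
\noindent
Theorem~\ref{intro-lattice} follows from Corollary~\ref{generation} and from Proposition~\ref{density} with $w=\chi_X$.

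\section{Applications to dijoins}\label{sec-dijoins}
\subsection{Dijoins as common bases}
Let $\Pi\subseteq\R^A$ be the convex hull of the characteristic vectors of all dijoins of $D$, minimal or not. By the Lucchesi--Younger theorem,
\begin{equation}\label{eq-pi}
\Pi=\{x\in[0,1]^A: x(\delta^-(W))\geq1\text{ for every dicut }\delta^-(W)\}.
\end{equation}
We recall how Frank and Tardos represent $\Pi$ by matroid intersection. Two subsets of $E$ {\em cross} if they intersect and their union is not $E$. A {\em crossing family} contains the union and the intersection of any two of its members that cross.
\begin{theorem}[\cite{FT84}]\label{frank-tardos}
Let $\mathcal U$ be a crossing family on $E$, let $f:\mathcal U\to\Z$ be submodular on pairs that cross, and let $r\in\Z_+$. If the family $\{X\subseteq E:|X|=r,\ |X\cap U|\leq f(U)\text{ for all }U\in\mathcal U\}$ is nonempty, then it is the family of bases of a matroid.
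\end{theorem}
Let $E$ have two elements for each arc of $D$, its {\em tail end} and its {\em head end}. For $W\subseteq V$, let $E(W)$ be the set of ends at nodes of $W$, and let $h(W)$ be the number of head ends among them. For $J\subseteq A$, let $X_J$ consist of the tail ends of the arcs in $J$ and the head ends of the other arcs. The sets $X_J$ are the bases of a partition matroid $M_2$. If no arc leaves $W$, then
\[
|X_J\cap E(W)|=h(W)-|J\cap\delta^-(W)|.
\]
The sets $E(W)$, for the sets $W$ that define dicuts, form a crossing family, and $h$ is modular. Apply Theorem~\ref{frank-tardos} with $f(E(W)):=h(W)-1$ and $r:=|A|$. The set $X_A$ satisfies the constraints, so we get a matroid $M_1$, and $X_J$ is a base of $M_1$ exactly when $J$ is a dijoin.

Therefore $x\mapsto(x,k\1-x)$ is a bijection from $k\Pi$ to $kP$ that preserves integrality in both directions. For $k=1$ it preserves faces, the lattices $L$ and $\Lambda$, and parity tetrahedra. We may thus apply the results of \S\ref{sec-bases} to $\Pi$, with $|E|=2|A|$.

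Given $w\in\Z^A_+$ with $k:=\tau(w)\geq1$, define $\hat w_a:=\min\{w_a,k\}$ for $a\in A$. Every dicut still has $\hat w$-weight at least $k$, so by \eqref{eq-pi},
\begin{equation}\label{eq-cap}
\hat w\leq w\quad\text{and}\quad\hat w\in k\Pi.
\end{equation}
\begin{proof}[Proof of Theorem~\ref{intro-large}]
By \eqref{eq-cap} and Proposition~\ref{dilates}, $\hat w=w_1+\cdots+w_\ell$, where $w_i$ is an integer point of $\kappa_i\Pi$, each $\kappa_i$ is $1$ or $2$, and $\sum_i\kappa_i=\tau(w)$. We have $\tau(w_i)\geq\kappa_i$ by \eqref{eq-pi}, and $\sum_i\tau(w_i)\leq\tau(w)$. Hence $\tau(w_i)=\kappa_i$ for all $i$.
\end{proof}

\subsection{From parity tetrahedra to minors}
\begin{PR}\label{tetra-minor}
If some face of $\Pi$ is a parity tetrahedron, then $\zJ(D)$ has a minor of type $Q_6$.
\end{PR}
\begin{proof}
Let $F$ be such a face, with $v,c_1,c_2,c_3$ as in the definition. Let $A_i^1$ and $A_i^0$ be the sets of arcs where $c_i$ equals $1$ and $-1$, respectively. Split the remaining arcs into the set $I$ where $v$ is $1$ and the set $Z$ where $v$ is $0$. For $z\in\{0,1\}^3$ put $S_z:=A_1^{z_1}\cup A_2^{z_2}\cup A_3^{z_3}$. The characteristic vector of $I\cup S_z$ is $v+\sum_iz_ic_i$, which lies in the affine hull of $F$. As $F$ is a face, $I\cup S_z$ is a dijoin if and only if $z$ is even. If one of the six sets $A_i^0,A_i^1$ were empty, then some $S_z$ with $z$ odd would contain some $S_{z'}$ with $z'$ even. Supersets of dijoins are dijoins, so all six sets are nonempty.

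Let $\zC:=\zJ(D)/I\setminus Z$. Each $S_z$ with $z$ even contains a member of $\zC$, and each element lies in two of these four sets. Thus $\zC$ has a $\1$-packing of value $2$. Let $y$ be any such packing, let $x:=\frac12\sum_{S\in\zC}y_S\chi_{I\cup S}$, and let $x^*$ be the average of the vertices of $F$. Then $x\in\Pi$ and $x\leq x^*$. The two vectors agree on $I\cup Z$, and $x^*$ is $\frac12$ elsewhere. So $x^*\leq2x^*-x\leq\1$, and $2x^*-x\in\Pi$ by \eqref{eq-pi}. Since $x^*$ lies in the face $F$, so does $x$.

It follows that $y$ is supported on the four sets $S_z$ with $z$ even. Any two of them share an element, so any two of the four values sum to at most $1$. Hence all four values are $\frac12$, and in particular the four sets are members of $\zC$. This packing uses every element to capacity, so it cannot be obtained by scaling down a packing of larger value. It is therefore the only optimal one.
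\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-near}]
{\bf (a) $\Rightarrow$ (b)} holds by definition.

{\bf (b) $\Rightarrow$ (c)} Suppose that $\zC=\zJ(D)/I\setminus Z$ is of type $Q_6$. Let $w$ be $2$ on $I$, $0$ on $Z$ and $1$ elsewhere. The optimal $\1$-packing of $\zC$ lifts to a $w$-packing of value $2$. Conversely, take any $w$-packing and move the value of each dijoin $J$ in its support to a member of $\zC$ contained in $J\setminus I$. This gives a $\1$-packing of $\zC$ with the same value, which is $p$-adic if the original one is. Hence $\tau(w)=2$, and as $\frac12\notin\cL_p$ for odd $p$, no optimal $w$-packing is $p$-adic.

{\bf (c) $\Rightarrow$ (a)} By Proposition~\ref{tetra-minor} and Corollary~\ref{generation}, $L(F)=\Lambda(F)$ for all nonempty faces $F$ of $\Pi$. Let $p$ be a prime and let $w\in\Z_+^A$, where we may assume $\tau(w)\geq1$. By \eqref{eq-cap} and Proposition~\ref{density}, $\hat w$ is a nonnegative $p$-adic combination of characteristic vectors of dijoins, with coefficients summing to $\tau(w)$. Replacing each dijoin by a minimal one inside it gives an optimal $p$-adic $w$-packing.
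\end{proof}

\section{The proof of Theorem~\ref{key-atoms}}\label{sec-proof-atoms}
Part (a) is an exchange argument. For part (b) we show that an atom yields a digraph without even cycles, and apply the following case of a theorem of Chen, Ma and Zang. It also follows from \cite{GSW22}.
\begin{theorem}[\cite{CMZ15}]\label{two-colour}
If a loopless digraph has no directed cycle of even length, then its nodes can be partitioned into two sets, each of which induces an acyclic subdigraph.
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{key-atoms}]
{\bf (a)} By (m1), $w$ is the sum of the characteristic vectors of $t$ bases of $M_1$. For each of these bases take a bijection $\beta$ as in (m2), and collect the arcs $s\to\beta(s)$. In the resulting multiset, $w_e$ arcs enter each $e\notin S$ and $t-w_s$ arcs leave each $s\in S$. Do the same for $M_2$, collecting the arcs $\beta(s)\to s$. Now $w_e$ arcs leave each $e\notin S$ and $t-w_s$ arcs enter each $s\in S$.

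The union of the two multisets is Eulerian, so it decomposes into directed cycles of the exchange digraph. The node set of each cycle can be partitioned into atoms: take a cycle cover of it with as many cycles as possible. We obtain atoms $X_1,\ldots,X_N$ that cover each $e\notin S$ exactly $w_e$ times and each $s\in S$ exactly $t-w_s$ times. Hence $\sum_jg(X_j)=w-t\chi_S$. Every atom has at least two elements and every element is covered at most $t$ times, so $2N\leq t|E|$.

{\bf (b)} Swapping $M_1$ and $M_2$ reverses all arcs and keeps the atoms. It is thus enough to show that $2\chi_S+g(X)\in2B(M_1)$. Let
\[
s_1\to e_1\to s_2\to e_2\to\cdots\to s_q\to e_q\to s_1
\]
be a directed cycle with node set $X$, where $s_i\in S$ and $e_i\notin S$. Let $H$ be the digraph on $[q]$ that has an arc $i\to j$ when $i\neq j$ and $S-s_i+e_j$ is a base of $M_1$.

\setcounter{claim}{0}
\begin{claim}\label{cl-odd}
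Every directed cycle of $H$ has odd length.
\end{claim}
\begin{cproof}
Let $\sigma$ be the permutation of $[q]$ that moves each node of the given cycle to its successor and fixes the other nodes. Let $\rho$ be the cyclic shift $i\mapsto i+1$ modulo $q$. The arcs $s_i\to e_{\sigma(i)}$ and $e_i\to s_{\rho(i)}$, for $i\in[q]$, form a cycle cover of $X$. Its cycles correspond to the cycles of the permutation $\rho\sigma$. Since $X$ is an atom, $\rho\sigma$ is a $q$-cycle, and so it has the same sign as $\rho$. Thus $\sigma$ is an even permutation, which means that the given cycle has odd length.
\end{cproof}

By Claim~\ref{cl-odd} and Theorem~\ref{two-colour}, $[q]$ has a partition into sets $I_1,I_2$ (possibly empty) that induce acyclic subdigraphs of $H$. For $u=1,2$ let
\[
B_u:=\bigl(S\setminus\{s_i:i\in I_u\}\bigr)\cup\{e_i:i\in I_u\}.
\]
The map $s_i\mapsto e_i$ is a bijection as in (m2) for $S$ and $B_u$ in $M_1$. Any other such bijection would give a directed cycle of $H$ inside $I_u$. By (m3), $B_1$ and $B_2$ are bases of $M_1$. Finally, $\chi_{B_1}+\chi_{B_2}=2\chi_S+g(X)$.
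\end{proof}

\section{The proof of Theorem~\ref{key-faces}}\label{sec-proof-faces}
Let $F,p,\varphi$ be as in the theorem and let $n:=\dim(F)$. A point or a segment with $0,1$ vertices has $L=\Lambda$, so $n\geq2$. In \S\ref{sec-coord} we find coordinates in which all facet normals of $F$ have entries $\pm1$. In \S\ref{sec-cone} we determine the edges at a vertex of $F$. In \S\ref{sec-end} we deduce that $n=3$.

\subsection{Coordinates}\label{sec-coord}
Using (m4), replace each $M_i$ by the matroid whose base polytope is the smallest face of $B(M_i)$ containing $F$. As $M(K_4)$ is connected, an $M(K_4)$ minor of the new matroid is a minor of the old one. Now $F=B(M_1)\cap B(M_2)$, and the relative interior of $F$ lies in the relative interiors of both base polytopes.

Let $\Gamma$ be the bipartite multigraph whose nodes are the components of $M_1$ and the components of $M_2$, in which each $e\in E$ is an edge joining the two components that contain it. By (m4),
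\[
L(F)=\{d\in\Z^E:d(C)=0\text{ for every node $C$ of }\Gamma\}.
\]
Signing the edges of a circuit of $\Gamma$ alternately with $+1$ and $-1$ gives a {\em circuit vector}. These vectors generate $L(F)$.

Every facet $F'$ of $F$ is defined by an inequality $x(U)\leq r_{M_i}(U)$ with $U$ inside one component $C$ of $M_i$. This includes the inequalities $x_e\geq0$, for which we take $U=C-e$. Fix such a set $U$ for each facet, and call $\alpha(d):=-d(U)$ the corresponding {\em facet functional} on $L(F)$. Its kernel is $L(F')$. On circuit vectors it takes values in $\{0,\pm1\}$, not all zero, so it maps $L(F)$ onto $\Z$. Since $\varphi$ vanishes on $L(F')$,
\begin{equation}\label{eq-cong}
\varphi\equiv\lambda_\alpha\alpha\pmod p\quad\text{for some }\lambda_\alpha\not\equiv0.
\end{equation}
\begin{PR}\label{cactus}
We have $p=2$. Every circuit vector $c$ satisfies $\varphi(c)=1$, and $\alpha(c)=\pm1$ for all facet functionals $\alpha$. Two distinct circuits of $\Gamma$ have at most one node in common.
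\end{PR}
\begin{proof}
As $F$ is bounded, some facet functional is nonzero on $c$. By \eqref{eq-cong} we get $\varphi(c)\neq0$, and then $\alpha(c)=\pm1$ for every $\alpha$.

Suppose that $p$ is odd, and let $\alpha,\alpha'$ be facet functionals. Evaluating \eqref{eq-cong} at one circuit vector gives $\lambda_\alpha\equiv\varepsilon\lambda_{\alpha'}$ for some sign $\varepsilon$. Hence $\alpha\equiv\varepsilon\alpha'\pmod p$. As $1\not\equiv-1$, the functionals $\alpha$ and $\varepsilon\alpha'$ agree on all circuit vectors. So all facets of $F$ are parallel, contrary to $n\geq2$. Thus $p=2$.

If two distinct circuits share two nodes, then $\Gamma$ has three internally disjoint paths with the same ends. The three circuits formed by these paths have circuit vectors that sum to zero. This is impossible, as $\varphi$ is $1$ on each of them.
\end{proof}
In particular the circuits of $\Gamma$ are edge-disjoint. So there are exactly $n$ of them, and their circuit vectors $c_1,\ldots,c_n$ form a basis of $L(F)$. The set $U$ of any facet meets all the circuits, so the component that contains $U$ is a node of all of them. As $n\geq2$, there is only one such node $C$. We may assume that it is a component of $M_1$. Thus {\em every facet of $F$ is defined by a rank inequality of $M_1|C$.}

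An element that lies on no circuit of $\Gamma$ has a constant coordinate, $0$ or $1$, on $F$. By the choice of $M_1$ it is then a loop or a coloop of $M_1$, so it is not in $C$. Hence $C$ consists of two edges from each of the $n$ circuits.

Fix a vertex $\chi_S$ of $F$. The two edges of the $i$-th circuit in $C$ have nonconstant coordinates with a constant sum on $F$, so exactly one of them is in $S$. Call that one $f_i$ and the other one $e_i$, and sign $c_i$ so that $c_i(e_i)=1$. We identify $\chi_S+\sum_iz_ic_i$ with $z\in\R^n$, so that $z_i$ is the coordinate of $e_i$. In these coordinates $F$ is a full-dimensional $0,1$ polytope with vertex $\0$, we have $L(F)=\Z^n$, and $\varphi(z)$ is the parity of $\sum_iz_i$. We call $z\in\Z^n$ {\em odd} or {\em even} accordingly. All vertices of $F$ are even. A facet functional has the form
\begin{equation}\label{eq-alpha}
\alpha(z)=\sum_{i\in[n]}\alpha_iz_i,\quad\text{where}\quad\alpha_i=\chi_U(f_i)-\chi_U(e_i)\in\{1,-1\}.
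\end{equation}

\subsection{The cone at a vertex}\label{sec-cone}
Let $K\subseteq\R^n_+$ be the cone generated by $F$, and let $\mathcal A$ be the set of functionals of the facets of $F$ through $\0$. Then $K=\{z:\alpha(z)\geq0\text{ for all }\alpha\in\mathcal A\}$. Let $H$ be the digraph on $[n]$, loops allowed, that has an arc $i\to j$ when $S-f_i+e_j$ is a base of $M_1$. If $U$ belongs to some $\alpha\in\mathcal A$, then $|S\cap U|=r_{M_1}(U)$, and therefore
\begin{equation}\label{eq-arc}
\chi_U(e_j)\leq\chi_U(f_i)\quad\text{for every arc }i\to j\text{ of }H.
\end{equation}
A {\em cycle vector} is the characteristic vector of the node set of a directed cycle of $H$.
\begin{PR}\label{cycles}
The integer points of $K$ are exactly the sums of cycle vectors.
\end{PR}
\begin{proof}
Summing \eqref{eq-arc} along a directed cycle and using \eqref{eq-alpha} shows that cycle vectors lie in $K$. By (m2) applied to $M_1|C$, every vertex of $F$ is a sum of cycle vectors. So for each $z\in K$ there is a nonnegative circulation in $H$ that carries $z_i$ units through every node $i$. These conditions form a bipartite transportation problem. If $z$ is integral, the circulation can thus be chosen integral, and it decomposes into directed cycles.
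\end{proof}
\begin{PR}\label{odd-cycle}
The number $n$ is odd. After renumbering, the neighbours of $\0$ in $F$ are exactly the points $d_i:=\chi_{\{i,i+1\}}$ for $i\in[n]$, with indices taken modulo $n$.
\end{PR}
\begin{proof}
\setcounter{claim}{0}
\begin{claim}\label{cl-ones}
The vector $\1$ is the only odd cycle vector, and $\alpha(\1)=1$ for all $\alpha\in\mathcal A$.
\end{claim}
\begin{cproof}
Let $z$ be an odd cycle vector. By \eqref{eq-alpha}, $\alpha(z)$ is odd, and hence positive, for every $\alpha\in\mathcal A$. So $z$ lies in the interior of $K\subseteq\R^n_+$, which forces $z=\1$.

Now let $\alpha\in\mathcal A$. Take an integer vector on which $\alpha$ is $1$, and add a large multiple of an integer point in the relative interior of the facet $K\cap\{z:\alpha(z)=0\}$. This gives an integer point of $K$ on which $\alpha$ is $1$. By Proposition~\ref{cycles}, $\alpha(z)=1$ for some cycle vector $z$. That vector is odd, so it is $\1$.
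\end{cproof}
Thus $n$ is odd, $n\geq3$, and $H$ has a Hamiltonian cycle and no loops. Let $\bar H$ be the simple undirected graph underlying $H$.
\begin{claim}\label{cl-bip}
For every $i\in[n]$, the graph $\bar H-i$ is bipartite.
\end{claim}
\begin{cproof}
The inequality $z_i\geq0$ is valid for $K$. By Farkas' lemma there are $\gamma_\alpha\geq0$ such that $z_i=\sum_{\alpha\in\mathcal A}\gamma_\alpha\alpha(z)$ for all $z$. Consider an arc $j\to\ell$ of $H$ with $j,\ell\neq i$. If $\alpha_j=\alpha_\ell=-1$, then $f_j\notin U$ and $e_\ell\in U$, contrary to \eqref{eq-arc}. So $\alpha_j+\alpha_\ell\geq0$ for all $\alpha\in\mathcal A$. On the other hand, $\sum_\alpha\gamma_\alpha(\alpha_j+\alpha_\ell)=0$. Fix $\alpha$ with $\gamma_\alpha>0$. Then $\alpha_j=-\alpha_\ell$ for every such arc, so the signs of $\alpha$ give a proper $2$-colouring of $\bar H-i$.
\end{cproof}
A chord of the Hamiltonian cycle of $\bar H$ would create a shorter odd cycle, contrary to Claim~\ref{cl-bip}. So $\bar H$ is a cycle, and we number its nodes in cyclic order. Every cycle vector is then $\1$ or one of the $d_i$. The pointed cone $K$ has dimension $n$, so it has at least $n$ extreme rays. They are generated by cycle vectors, and $\1$ lies in the interior. Hence the extreme rays are generated by $d_1,\ldots,d_n$. As $F$ has $0,1$ vertices, these points are the neighbours of $\0$.
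\end{proof}

\subsection{Completing the proof}\label{sec-end}
\begin{proof}[Proof of Theorem~\ref{key-faces}]
We have $p=2$ by Proposition~\ref{cactus}. The vertex $\chi_S$ was arbitrary, and choosing another one only replaces some coordinates $z_i$ by $1-z_i$. So Proposition~\ref{odd-cycle} shows the following.
\begin{enumerate}
\item[($\star$)] At every vertex of $F$, the supports of the directions of the incident edges are two-element subsets of $[n]$ that form a cycle of length $n$.
\end{enumerate}
Suppose that $n\geq5$. The cone $K$ is simplicial, so $d_1,d_2,d_3$ generate a face of it, which meets $F$ in a three-dimensional face $G$. The only $0,1$ points in the cone generated by $d_1,d_2,d_3$ are $\0,d_1,d_2,d_3$ and $d_1+d_3$. If $d_1+d_3\notin G$, then $G$ is a simplex. Its adjacent vertices $d_1$ and $d_3$ differ in four coordinates, contrary to ($\star$). If $d_1+d_3\in G$, then $G$ is a pyramid with apex $d_2$. The edges of $G$ at the apex have supports $\{2,3\},\{1,3\},\{1,4\},\{2,4\}$. These form a cycle of length four, again contrary to ($\star$).

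Hence $n=3$, and the vertices of $F$ are the four even points of $\{0,1\}^3$. So $F$ is a parity tetrahedron.

It remains to identify $M:=M_1|C$, a matroid of rank three on $\{e_i,f_i:i\in[3]\}$. The points of $\{0,1\}^3$ correspond to the transversals of the three pairs $\{e_i,f_i\}$. The even transversals are bases of $M$. The odd ones are dependent, since an odd point violates a facet inequality of $F$, and these are rank inequalities of $M$.

Two elements from different pairs lie in an even transversal, so they are independent. The elements $e_i,f_i$ are not parallel, because exchanging them turns a base into a dependent set. Thus $M$ is simple, and the odd transversals are circuits. They span four different lines, since the union of any two of them contains an even transversal. Any other triple has the form $\{e_i,f_i,u\}$. If it were dependent, then its line would contain both the odd transversal through $e_i,u$ and the one through $f_i,u$, which is impossible. So the dependent triples of $M$ are exactly the four odd transversals. Therefore $M$ is the matroid $M(K_4)$ of Example~\ref{ex-k4}.
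\end{proof}

\end{document}
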